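\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\area}{\mathsf{area}}
\newcommand{\qstat}{\mathsf{qstat}}
\newcommand{\run}{\mathsf{run}}
\newcommand{\RD}{\mathsf{RD}}
\newcommand{\LRD}{\mathsf{LRD}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

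\title{A negative solution of the rectangular Delta problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iraci, Pagaria, Paolini and Vanden Wyngaerd asked for a $q$-statistic on rise-decorated rectangular Dyck paths which, together with the area, gives the symmetric function $\Theta_{e_k}e_{m,n}$. We prove that there is no such statistic. The obstruction is already present at $t=0$, where we show that a statistic exists for all $k$ if and only if $m=1$ or $n\leq 3m+1$. We also give a formula for $\Theta_{e_k}e_{m,n}$ at $t=0$, as a sum over the same paths, that holds for all $m$, $n$ and $k$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{IPPV} Iraci, Pagaria, Paolini and Vanden Wyngaerd proposed a common extension of the rectangular shuffle theorem \cite{Mellit} and of the rise version of the Delta conjecture \cite{HRW}, which is now a theorem \cite{DM,BHMPS-Delta}. They conjectured the case $q=1$ of the identity
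\begin{equation}\label{eq:problem}
\Theta_{e_k}e_{m,n}=\sum_{\pi\in\LRD(m+k,n+k)^{\ast k}}q^{\qstat(\pi)}t^{\area(\pi)}x^\pi ,
\end{equation}
and they posed the problem of finding a statistic $\qstat$ that makes it true for all $q$. We call this the \emph{rectangular Delta problem}. Here $\Theta_{e_k}$ is a Theta operator \cite{DIV-Theta}, $e_{m,n}$ is the symmetric function of the rectangular shuffle theorem, and the sum is over labelled rectangular Dyck paths with $k$ decorated rises. The definitions are in Sections~\ref{sec:paths} and~\ref{sec:sf}.

The two theorems above solve the problem for $k=0$ and for $m=n$, and several neighbouring problems have been solved since. Iraci, Pagaria and Paolini \cite{IPP} found a dinv for rectangular paths with decorated \emph{falls}, which are enumerated by a different symmetric function. Qiu and Zhang \cite{QZ} proved the rectangular paths conjecture of \cite{IPPV}, in a corrected form, and the fall Delta square conjecture of \cite{IPP}. For $\Theta_{e_k}\Theta_{e_l}\nabla e_n$, whose formula was also stated at first only for $q=1$, the missing statistic was proposed by Interdonato and Iraci \cite{II}, and their conjecture was proved by Bai, Gu, Lin, Qiu and Zhang \cite{BGLQZ}. To our knowledge the rectangular Delta problem itself has remained open.

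Our main result is that it has no solution.

\begin{theorem}\label{thm:negative}
Let $m\geq 2$ and $k\geq 1$. The monomial expansion of $\Theta_{e_k}e_{m,n}|_{t=0}$ has a negative coefficient in each of the following cases:
\begin{enumerate}[(a)]
\item $k=1$ and $n\geq 3m+2$;
\item $k<m$, $n\geq 3m+2k$ and $n\neq 4m+k$;
\item $m$ does not divide $k$, and $n+k\geq(\lfloor k/m\rfloor+4)(m+k)$.
\end{enumerate}
In these cases no statistic satisfies \eqref{eq:problem}.
\end{theorem}

For instance, the coefficient of $x_1^3x_2^3x_3^3$ in $\Theta_{e_1}e_{2,8}|_{t=0}$ is $q^2-1$. The theorem rules out every monomial positive model, whatever its objects are. It does not contradict the conjecture at $q=1$.

The bound in (a) is sharp at $t=0$.

\begin{theorem}\label{thm:threshold}
For $m,n\geq 1$ the following are equivalent:
\begin{enumerate}[(i)]
\item $m=1$ or $n\leq 3m+1$;
\item $\Theta_{e_k}e_{m,n}|_{t=0}$ is Schur positive for every $k\geq 0$;
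\item for every $k\geq 0$ some statistic satisfies \eqref{eq:problem} at $t=0$;
\item for $k=1$ some statistic satisfies \eqref{eq:problem} at $t=0$.
\end{enumerate}
\end{theorem}

Both theorems come from a formula for the Theta operators at $t=0$. It shows that the paths of \cite{IPPV} do give $\Theta_{e_k}e_{m,n}|_{t=0}$ for all $m$, $n$ and $k$, provided that each path is weighted by a compositional Hall--Littlewood function (Theorem~\ref{thm:pathformula}).

\begin{remark}
Our method is the one by which D'Adderio, Iraci and Vanden Wyngaerd \cite{DIV-t0} proved the generalized Delta conjecture at $t=0$. They identify two families of symmetric functions by showing that the operators $h_j^\perp$ act on both by the same recursion, and the recursion closes only after a further Delta operator is brought in. In their case that operator accounts for the zero labels. We apply the same argument to two families of operators, using the form of the recursion found by D'Adderio and Romero \cite{DR}. The Delta operators that appear are now functions of the operator that creates a column of height zero.
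\end{remark}

\medskip

Section~\ref{sec:paths} contains the combinatorial definitions and the statement of the problem. In Section~\ref{sec:sf} we compute the Theta operators at $t=0$, and in Section~\ref{sec:zero} we turn the result into a sum over paths. Section~\ref{sec:neg} locates the negative coefficients, and Section~\ref{sec:pos} treats the range in which there are none. The main results are deduced in Section~\ref{sec:main}, together with two corollaries. A few open problems close the paper.

\section{The rectangular Delta problem}\label{sec:paths}

Fix $m,n\geq 1$ and $k\geq 0$. The following definitions are from \cite{IPPV}.

\begin{definition}
Consider a lattice path from $(0,0)$ to $(m+k,n+k)$ with unit north and east steps. A \emph{rise} is a north step that comes immediately after another north step. A \emph{decorated path} is such a path in which $k$ rises are marked with a $\ast$.
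\end{definition}

\begin{definition}
Given a decorated path, set $\xi_1=0$ and
\[
\xi_{i+1}=\begin{cases}\xi_i+1&\text{if the $i$-th north step is decorated,}\\ \xi_i+m/n&\text{otherwise.}\end{cases}
\]
The points $(\xi_i,i-1)$ are the vertices of the \emph{broken diagonal}. Let $a_i$ be $\xi_i$ minus the abscissa of the $i$-th north step. The path is a \emph{decorated rectangular Dyck path} if $a_i\geq 0$ for all $i$. Its \emph{area} is the sum of the $\lfloor a_i\rfloor$ over the north steps that are not decorated.
\end{definition}

We write $\RD(m+k,n+k)^{\ast k}$ for the set of these paths, and $\Z(m,n,k)$ for the subset of those of area $0$. A \emph{run} of a path $\pi$ is a maximal sequence of consecutive north steps, and $\run(\pi)$ is the list of the lengths of the runs, from left to right. See Figure~\ref{fig:path}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.45]
\draw[gray!60,thin] (0,0) grid (3,9);
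\draw[gray,thick] (0,0)--(0.5,2)--(1.5,3)--(3,9);
\draw[blue!60,line width=1.6pt] (0,0)--(0,3)--(1,3)--(1,5)--(2,5)--(2,9)--(3,9);
\node at (-0.5,2.5) {$\ast$};
\end{tikzpicture}
\caption{A path $\pi\in\Z(2,8,1)$ with $\run(\pi)=(3,2,4)$, and its broken diagonal.}\label{fig:path}
\end{figure}

\begin{definition}
A \emph{labelling} assigns a positive integer to each north step, so that the labels increase strictly along each run. The set of labelled elements of $\RD(m+k,n+k)^{\ast k}$ is $\LRD(m+k,n+k)^{\ast k}$. For $\pi$ in this set, $x^\pi$ is the product of the $x_i$ over all the labels $i$ of $\pi$.
\end{definition}

The sum of $x^\pi$ over the labellings of a fixed path $\pi$ is therefore $e_{\run(\pi)}$.

\begin{problem}[\cite{IPPV}]
Find a statistic $\qstat\colon\LRD(m+k,n+k)^{\ast k}\to\mathbb N$ that satisfies \eqref{eq:problem}.
\end{problem}

\section{Symmetric functions}\label{sec:sf}

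Our general references are \cite{Macdonald} and \cite{Haglund}. The first two subsections collect notation and known results. The other two contain the computation on which the paper rests.

\subsection{Notation}

Let $\Lambda$ be the algebra of symmetric functions over $\mathbb Q(q,t)$, and let $f^\perp$ be the adjoint of multiplication by $f$ for the Hall scalar product. We use plethystic notation, with $p_r[\epsilon X]=(-1)^rp_r[X]$. Let $\widetilde H_\mu$ be the modified Macdonald polynomials, let $M=(1-q)(1-t)$, and let
\[
B_\mu=\sum_{(i,j)}q^it^j,\qquad \Pi_\mu=\prod_{(i,j)\neq(0,0)}(1-q^it^j),
\]
where $(i,j)$ runs over the pairs with $j\geq 0$ and $0\leq i<\mu_{j+1}$. Set $\Delta_f\widetilde H_\mu=f[B_\mu]\widetilde H_\mu$ and $\mathbf\Pi\widetilde H_\mu=\Pi_\mu\widetilde H_\mu$. The \emph{Theta operators} are given by $\Theta_{e_k}1=\delta_{k,0}$ and
\[
\Theta_{e_k}F=\mathbf\Pi\,e_k[X/M]\,\mathbf\Pi^{-1}F\qquad\text{for $F$ homogeneous of positive degree.}
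\]
We use the generating series
\[
\Theta(z)=\sum_{k\geq0}z^k\Theta_{e_k},\qquad \Delta(z)=\sum_{k\geq0}z^k\Delta_{e_k},\qquad \tau(u)=\sum_{j\geq0}u^jh_j^\perp ,
\]
so that $\tau(u)F=F[X+u]$.

These operators can be specialized at $t=0$. Indeed, let $\mathcal O\subset\mathbb Q(q,t)$ be the local ring of functions with no pole along $t=0$. At $t=0$ the $\widetilde H_\mu$ become the modified Hall--Littlewood basis, so they form an $\mathcal O$-basis of the symmetric functions with coefficients in $\mathcal O$. Moreover $M$, the $\Pi_\mu$ and the $1-t^r$ are units of $\mathcal O$. Hence $\Theta_{e_k}$ and $\Delta_{e_k}$ induce operators on the symmetric functions over $\mathbb Q(q)$.

\emph{From Subsection~\ref{sub:formula} on, $\Theta$ and $\Delta$ denote these specializations.}

Let $(q;q)_j=\prod_{i=1}^j(1-q^i)$ and $\exp_q(y)=\sum_{j\geq0}y^j/(q;q)_j$. Then
\begin{equation}\label{eq:expq}
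\exp_q(qy)=(1-y)\exp_q(y),\qquad
\exp_q(-y)^{-1}=\sum_{j\geq0}\frac{q^{\binom j2}y^j}{(q;q)_j}=\sum_{j\geq0}y^je_j\Big[\frac1{1-q}\Big].
\end{equation}
We also need the identity of Sch\"utzenberger \cite{Schutz}:
\begin{equation}\label{eq:schutz}
\exp_q(U+V)=\exp_q(U)\exp_q(V)\qquad\text{whenever } VU=qUV .
\end{equation}

\subsection{Known identities}

The recursion that we use is due to D'Adderio and Romero \cite[Section~4]{DR}:
\begin{equation}\label{eq:DR}
h_j^\perp\Theta_{e_k}=\sum_{r=0}^j\Theta_{e_{k-j+r}}\Delta_{e_{j-r}}h_r^\perp,
\qquad\text{that is,}\qquad
\tau(u)\Theta(z)=\Theta(z)\Delta(uz)\tau(u).
\end{equation}

For $a\in\mathbb Z$ let $\B_a=\sum_{r\geq0}(-1)^re_{a+r}\,h_r[(1-q)X]^\perp$. Equivalently,
\begin{equation}\label{eq:Bdef}
\sum_{a\in\mathbb Z}w^a\,\B_aF=F\Big[X+\frac{\epsilon(1-q)}{w}\Big]\sum_{r\geq0}w^re_r .
\end{equation}
These are Jing's operators \cite{Jing} conjugated by $\omega$, as in \cite{HMZ}. They satisfy
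\[
\B_a\B_{b+1}-q\B_{a+1}\B_b=q\B_{b+1}\B_a-\B_b\B_{a+1}.
\]
We only need two instances of this relation:
\begin{equation}\label{eq:jing}
\B_a\B_{a+1}=q\B_{a+1}\B_a,\qquad \B_1\B_3=q\B_3\B_1+(q-1)\B_2^2 .
\end{equation}

For $\alpha\in\mathbb Z^l$ put $\B_\alpha=\B_{\alpha_1}\cdots\B_{\alpha_l}$ and $W_\alpha=\B_\alpha 1$. Let $R_{ij}$ be the raising operator, which adds $1$ to the $i$-th index and subtracts $1$ from the $j$-th one. Then
\begin{equation}\label{eq:raising}
W_\alpha=\prod_{i<j}\frac{1-R_{ij}}{1-qR_{ij}}\;e_\alpha=\omega\prod_{i<j}\frac1{1-qR_{ij}}\;s_\alpha ,
\end{equation}
where $e_\alpha=e_{\alpha_1}\cdots e_{\alpha_l}$ and $s_\alpha=\det(h_{\alpha_i-i+j})$. In particular $W_\alpha=e_\alpha$ at $q=1$. For a partition $\lambda$, the function $\omega W_\lambda$ is the Hall--Littlewood function $Q'_\lambda$, so
\begin{equation}\label{eq:kostka}
W_\lambda=\sum_\nu K_{\nu\lambda}(q)\,s_{\nu'},
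\end{equation}
where the Kostka--Foulkes polynomials $K_{\nu\lambda}(q)$ lie in $\mathbb N[q]$ \cite[III.6]{Macdonald}.

If $\lambda\vdash j$, then $\B_{-j}W_\lambda=(-1)^jW_\lambda[1-q]=Q'_\lambda[q-1]$. The principal specialization \cite[III.2, Example~1]{Macdonald} therefore gives
\begin{equation}\label{eq:principal}
\B_{-j}W_\lambda=q^{\,j+\sum_i(i-1)\lambda_i}\prod_{i=1}^{\ell(\lambda)}(1-q^{-i}).
\end{equation}

By \cite[Theorem~1.2]{GHT}, the operator that sends $F$ to the coefficient of $w^0$ in $F[X+M/w]\sum_r(-w)^re_r$ has eigenvalue $1-MB_\mu$ on $\widetilde H_\mu$. At $t=0$ this says that
\begin{equation}\label{eq:B0}
\B_0\,\widetilde H_\mu|_{t=0}=q^{\mu_1}\,\widetilde H_\mu|_{t=0}.
\end{equation}

Finally, $e_{m,n}\in\Lambda$ is the symmetric function of degree $n$ that enumerates the labelled Dyck paths of width $m$ and height $n$ by dinv and area \cite{Mellit}. Thus $e_{n,n}=\nabla e_n$. Set
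\begin{equation}\label{eq:b}
\mathbf b=(b_1,\dots,b_m),\qquad b_i=\lceil in/m\rceil-\lceil(i-1)n/m\rceil .
\end{equation}
Each $b_i$ equals $\lfloor n/m\rfloor$ or $\lfloor n/m\rfloor+1$. Blasiak, Haiman, Morse, Pun and Seelinger \cite{BHMPS-line} proved that
\[
\omega e_{m,n}=\frac{\prod_{i+1<j}(1-qtR_{ij})}{\prod_{i<j}(1-qR_{ij})(1-tR_{ij})}\;s_{\mathbf b}.
\]
Comparing with \eqref{eq:raising}, we get
\begin{equation}\label{eq:emn}
e_{m,n}|_{t=0}=W_{\mathbf b}.
\end{equation}

\subsection{The Theta operators at $t=0$}\label{sub:formula}

Let $\E(z)$ be the operator of multiplication by $\sum_{i\geq0}z^ie_i[X/(1-q)]$.

\begin{lemma}
We have
\begin{align}
\tau(u)\B_a&=(\B_a+u\B_{a-1})\tau(u),\label{eq:tauB}\\
\tau(u)\E(z)&=\exp_q(-uz)^{-1}\E(z)\tau(u),\label{eq:tauE}\\
\B_a\E(z)&=\E(z)(\B_a-z\B_{a+1}),\label{eq:BE}\\
\Delta(z)&=\exp_q(-z)^{-1}\exp_q(-z\B_0).\label{eq:Delta}
\end{align}
\end{lemma}

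\begin{proof}
The first identity holds because $e_r[X+u]=e_r+ue_{r-1}$ and skewing operators commute. The second follows from the addition formula for $e_i$ and \eqref{eq:expq}. For the third, the substitution in \eqref{eq:Bdef} multiplies $\sum_iz^ie_i[X/(1-q)]$ by $\sum_iz^ie_i[\epsilon/w]=1-z/w$.

For the last one, $B_\mu=(1-q^{\mu_1})/(1-q)$ at $t=0$. By \eqref{eq:expq}, the eigenvalue of $\Delta(z)$ on $\widetilde H_\mu|_{t=0}$ is $\exp_q(-z)^{-1}\exp_q(-zq^{\mu_1})$. Now use \eqref{eq:B0}.
\end{proof}

Since $\tau(u)1=1$, iterating \eqref{eq:tauB} gives, for $\alpha\in\mathbb Z^l$,
\begin{equation}\label{eq:skewW}
h_l^\perp W_\alpha=W_{(\alpha_1-1,\dots,\alpha_l-1)},\qquad h_j^\perp W_\alpha=0\quad\text{for } j>l .
\end{equation}

\begin{theorem}\label{thm:theta}
At $t=0$ we have $\Theta(z)=\E(z)\exp_q(-z\B_1)$. In other words,
\[
\Theta_{e_k}=\sum_{j=0}^k\frac{(-1)^j}{(q;q)_j}\;e_{k-j}\Big[\frac X{1-q}\Big]\,\B_1^j .
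\]
\end{theorem}

\begin{proof}
Write $\Xi(z)=\sum_kz^k\Xi_k=\E(z)\exp_q(-z\B_1)$. We first show that $\Xi(z)$ satisfies the recursion \eqref{eq:DR}. As $\B_0\B_1=q\B_1\B_0$, we have
\begin{align*}
\tau(u)\Xi(z)&=\E(z)\exp_q(-uz)^{-1}\exp_q(-z\B_1-uz\B_0)\,\tau(u)&&\text{by \eqref{eq:tauE} and \eqref{eq:tauB}}\\
&=\E(z)\exp_q(-z\B_1)\exp_q(-uz)^{-1}\exp_q(-uz\B_0)\,\tau(u)&&\text{by \eqref{eq:schutz}}\\
&=\Xi(z)\Delta(uz)\tau(u)&&\text{by \eqref{eq:Delta}.}
\end{align*}

We now prove that $\Theta_{e_k}F=\Xi_kF$ for every homogeneous $F$, by induction on $N=k+\deg F$. Both sides are homogeneous of degree $N$, and both equal $F$ if $N=0$. Let $N>0$ and $j\geq1$. By the two recursions,
\[
h_j^\perp(\Theta_{e_k}-\Xi_k)F=\sum_{r=0}^j(\Theta_{e_{k-j+r}}-\Xi_{k-j+r})\,\Delta_{e_{j-r}}h_r^\perp F .
\]
Each term vanishes by induction, since $(k-j+r)+(\deg F-r)=N-j$. So $(\Theta_{e_k}-\Xi_k)F$ is orthogonal to every $h_\mu$ with $\mu\vdash N$, and it is zero.
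\end{proof}

\begin{remark}
For general $t$, a factorization of $\Theta(z)$ into a multiplication operator and a $\nabla$-conjugate of one appears in \cite[Section~3]{DR}, as a consequence of the five-term relation \cite{GM}. What is special at $t=0$ is that the second factor is a series in the single operator $\B_1$.
\end{remark}

\subsection{Two automorphisms}

We now move $\Theta(z)$ past the operators $\B_a$. This is in the spirit of \cite{DIIP}, where the Theta operators are extended to an endomorphism of the Carlsson--Mellit algebra, but we do not use the results of that paper. For an operator $Y$ put
\[
\phi_s(Y)=\E(s)\,Y\,\E(s)^{-1},\qquad \psi_z(Y)=\exp_q(-z\B_1)\,Y\,\exp_q(-z\B_1)^{-1}.
\]
Both maps are multiplicative. Since $\Theta(z)1=1$, Theorem~\ref{thm:theta} gives
\begin{equation}\label{eq:thetaW}
\Theta(z)W_\alpha=\phi_z\psi_z(\B_\alpha)\,1 .
\end{equation}

Let $L_a=\phi_s(\B_a)$. By \eqref{eq:BE} and \eqref{eq:jing},
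\begin{equation}\label{eq:L}
\B_a=L_a-sL_{a+1},\qquad L_a=\sum_{j\geq0}s^j\B_{a+j},\qquad L_aL_{a+1}=qL_{a+1}L_a ,
\end{equation}
where the second identity is obtained by iterating the first. Hence \eqref{eq:schutz} gives
\begin{equation}\label{eq:factor}
\exp_q(y\B_a)=\exp_q(-ysL_{a+1})\exp_q(yL_a).
\end{equation}

\begin{lemma}\label{lem:psi}
We have $\psi_z(L_1)=(1-zsL_2)^{-1}L_1$. Equivalently, for $b\geq1$,
\[
\psi_z(\B_b)=\sum_{j\geq0}z^j\sum_{\beta}\B_{\beta_1+1}\cdots\B_{\beta_j+1}\B_{\beta_{j+1}},
\]
where $\beta$ runs over the compositions of $b$ into $j+1$ positive parts.
\end{lemma}

\begin{proof}
Use \eqref{eq:factor} with $a=1$ and $y=-z$. The factor $\exp_q(-zL_1)$ commutes with $L_1$, so \eqref{eq:L} and \eqref{eq:expq} give
\[
\psi_z(L_1)=\exp_q(zsL_2)\,L_1\exp_q(zsL_2)^{-1}=\exp_q(zsL_2)\exp_q(qzsL_2)^{-1}L_1=(1-zsL_2)^{-1}L_1 .
\]
The second formula is the coefficient of $s^{b-1}$.
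\end{proof}

For partitions $\kappa\subseteq\rho$ of the same length, let
\[
g_{\rho/\kappa}=\prod_{a\geq1}q^{\binom{\rho'_{a+1}-\kappa'_{a+1}}2}\qbinom{\rho'_a-\kappa'_{a+1}}{\rho'_{a+1}-\kappa'_{a+1}}\in\mathbb N[q].
\]
The next lemma is a form of a known Pieri rule for Hall--Littlewood functions (cf.\ \cite{KL}). We include a proof because we need it as an identity of operators.

\begin{lemma}\label{lem:phi}
For every partition $\kappa$,
\[
\phi_s(\B_\kappa)=\sum_{\rho\supseteq\kappa,\ \ell(\rho)=\ell(\kappa)}s^{|\rho|-|\kappa|}\,g_{\rho/\kappa}\,\B_\rho .
\]
\end{lemma}

\begin{proof}
Solve \eqref{eq:factor} for $\exp_q(yL_a)$, use \eqref{eq:expq}, and take the coefficient of $y^p$. This gives
\[
L_a^p=\sum_{j=0}^ps^jq^{\binom j2}\qbinom pj L_{a+1}^j\B_a^{p-j}.
\]
Apply this to $\phi_s(\B_\kappa)=L_{\kappa_1}L_{\kappa_2}\cdots$ for $a=1,2,\dots$ in turn, and call $j_a$ the index chosen at step $a$, with $j_0=0$. The indices of the factors stay weakly decreasing, and at step $a$ the exponent of $L_a$ is $p_a=\kappa'_a-\kappa'_{a+1}+j_{a-1}$. Each power of $s$ involves only finitely many steps.

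The sequence $(j_a)$ produces the word $\B_\rho$ with $\rho'_{a+1}=\kappa'_{a+1}+j_a$ for $a\geq0$. So $p_a=\rho'_a-\kappa'_{a+1}$, and the condition $0\leq j_a\leq p_a$ says exactly that $\rho$ is a partition containing $\kappa$.
\end{proof}

\section{Paths of area zero}\label{sec:zero}

Divide $\{1,\dots,n\}$ into the intervals
\[
I_i=\{j\mid\lfloor(j-1)m/n\rfloor=i-1\},\qquad 1\leq i\leq m .
\]
Then $I_i$ has $b_i$ elements, with $b_i$ as in \eqref{eq:b}. A decorated path has $n$ north steps that are not decorated, which we call \emph{plain}. Its first north step is plain. Let $d_j$ be the number of decorated steps after the $j$-th plain step and before the next one, if any.

\begin{lemma}\label{lem:zero}
The map $\pi\mapsto(d_1,\dots,d_n)$ is a bijection from $\Z(m,n,k)$ to the weak compositions of $k$ into $n$ parts. The $j$-th and $(j+1)$-st plain steps lie in the same run if and only if $d_j=0$ and $j$, $j+1$ lie in the same interval.
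\end{lemma}

\begin{proof}
At the $j$-th plain step the broken diagonal has abscissa $(j-1)m/n+d_1+\dots+d_{j-1}$. So the area is $0$ if and only if, for all $j$, this step has abscissa
\[
\lfloor(j-1)m/n\rfloor+d_1+\dots+d_{j-1}.
\]
The $d_j$ decorated steps after it are rises, so they have the same abscissa, and they stay above the broken diagonal. For any weak composition $(d_j)$ of $k$, these abscissas start at $0$, increase weakly, and are less than $m+k$. They therefore define a unique element of $\Z(m,n,k)$. The second claim follows by comparing consecutive abscissas.
\end{proof}

Let $\iota$ be the number of pairs $i<j$ with $b_i=0<b_j$. Note that $\iota=0$ if $n\geq m$.

\begin{theorem}\label{thm:pathformula}
For all $m,n\geq1$ and $k\geq0$,
\[
\Theta_{e_k}e_{m,n}|_{t=0}=q^\iota\sum_{\pi\in\Z(m,n,k)}W_{\run(\pi)}.
\]
\end{theorem}

\begin{proof}
If some $b_i$ is $0$, then they all lie in $\{0,1\}$. As $\B_0\B_1=q\B_1\B_0$ and $\B_01=1$, removing the zeros from $\mathbf b$ divides $W_{\mathbf b}$ by $q^\iota$. So by \eqref{eq:emn} and \eqref{eq:thetaW} it is enough to compute $\phi_z\psi_z(\B_b)$ for $b\geq1$. By Lemma~\ref{lem:psi} and \eqref{eq:L},
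\[
\phi_z\psi_z(\B_b)=\sum_{j\geq0}\ \sum_{\beta,\delta}z^{\delta_1+\dots+\delta_{j+1}}\,\B_{\beta_1+\delta_1}\cdots\B_{\beta_{j+1}+\delta_{j+1}},
\]
where $\beta$ is a composition of $b$ into $j+1$ positive parts, $\delta_1,\dots,\delta_j\geq1$ and $\delta_{j+1}\geq0$.

By Lemma~\ref{lem:zero}, the pairs $(\beta,\delta)$ are exactly the ways of choosing the $d$'s on an interval of size $b$. The interval gives $j+1$ runs, and the $i$-th of them consists of $\beta_i$ plain steps followed by $\delta_i$ decorated ones. Multiply over the nonempty intervals and take the coefficient of $z^k$.
\end{proof}

Setting $q=1$, we obtain
\begin{equation}\label{eq:q1}
\Theta_{e_k}e_{m,n}|_{t=0,\,q=1}=\sum_{\pi\in\Z(m,n,k)}e_{\run(\pi)},
\end{equation}
which is \eqref{eq:problem} at $t=0$ and $q=1$.

\section{Negative coefficients}\label{sec:neg}

Throughout this section $m\geq2$, $k\geq1$ and $n\geq3m+2k$. Write
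\[
n+k=c(m+k)+p,\qquad 0\leq p<m+k,
\]
so that $c\geq3$. Put $r=\lfloor n/m\rfloor$. Then $r\geq c$, because $n\geq cm+(c-1)k$. Let
\[
\rho=\big((c+1)^p,c^{\,m+k-p}\big),\qquad \nu=\rho'=\big((m+k)^c,p\big).
\]
We call a sequence \emph{balanced} if it is a rearrangement of $\rho$. We study
\[
A(q)=\big\langle\Theta_{e_k}e_{m,n}|_{t=0},\,h_\nu\big\rangle ,
\]
the coefficient of the monomial $x^\nu$.

\begin{lemma}\label{lem:nonzero}
$A(q)$ is a nonzero polynomial in $q-1$ with nonnegative coefficients. Its value $A(1)$ is the number of $\pi\in\Z(m,n,k)$ such that $\run(\pi)$ is balanced.
\end{lemma}

\begin{proof}
Let $\alpha\in\mathbb N^l$ with $l\leq m+k$. The number $\langle e_\alpha,h_\nu\rangle$ counts the $0$--$1$ matrices with row sums $\alpha$ and column sums $\nu$. The first $c$ columns of such a matrix must consist of $m+k$ ones. So $\langle e_\alpha,h_\nu\rangle$ is $1$ if $\alpha$ is balanced, and $0$ otherwise.

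Every $\pi\in\Z(m,n,k)$ has at most $m+k$ runs. Moreover
\[
\frac{1-R_{ij}}{1-qR_{ij}}=1+(q-1)\sum_{a\geq1}q^{a-1}R_{ij}^a .
\]
Hence Theorem~\ref{thm:pathformula} and \eqref{eq:raising} prove all the claims except that $A\neq0$. There is no cancellation, so it remains to find one $\pi$ such that $\rho$ is obtained from $\gamma=\run(\pi)$ by raising operators. Using only the $R_{i,i+1}$, this is possible as soon as $\gamma$ has $m+k$ parts and
\begin{equation}\label{eq:partial}
\gamma_1+\dots+\gamma_i\leq\rho_1+\dots+\rho_i\qquad\text{for all }i .
\end{equation}

There are $n-m\geq k$ indices $j$ that are not last in their interval. Set $d_j=1$ for the smallest $k$ of them, and $d_j=0$ for all other $j$. By Lemma~\ref{lem:zero}, $\gamma$ has $m+k$ parts, all at most $r+1$. Also there is an index $i_0$ such that $\gamma_i\leq2$ for $i<i_0$ and $\gamma_i\geq r$ for $i>i_0$.

Let $i_1=i_0$ if $r>c$, and let $i_1=\max(i_0,p)$ if $r=c$. In both cases $\gamma_i\leq\rho_i$ for $i<i_1$, and $\gamma_i\geq\rho_i$ for $i>i_1$. As $\gamma$ and $\rho$ have the same sum, \eqref{eq:partial} follows.
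\end{proof}

\begin{lemma}\label{lem:balanced}
Suppose that $m$ does not divide $k$, and that $\run(\pi)$ is balanced for some $\pi\in\Z(m,n,k)$. Then $c\leq\lfloor k/m\rfloor+3$. If in addition $k<m$, then $n=4m+k$.
\end{lemma}

\begin{proof}
Let $\sigma_i$ be the number of runs that come from the interval $I_i$. By Lemma~\ref{lem:zero} these runs contain at least $\sigma_i-1$ decorated steps. Since $\sum_i\sigma_i=m+k$, they contain exactly $\sigma_i-1$. Their total length is thus $b_i+\sigma_i-1$. Each has length $c$ or $c+1$, so
\begin{equation}\label{eq:sigma}
\sigma_i(c-1)\leq b_i-1\leq\sigma_ic .
\end{equation}
Let $\sigma=\lfloor k/m\rfloor+1$. The average of the $\sigma_i$ lies strictly between $\sigma$ and $\sigma+1$. So some $\sigma_i$ is at most $\sigma$, and another one is at least $\sigma+1$. As $r\leq b_i\leq r+1$, the inequalities \eqref{eq:sigma} give
\[
(\sigma+1)(c-1)\leq r\leq\sigma c+1 .
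\]
Therefore $c\leq\sigma+2$.

If $k<m$, then $\sigma=1$, which forces $c=3$ and $r=4$. By \eqref{eq:sigma}, each interval then has either $\sigma_i=1$ and $b_i=4$, or $\sigma_i=2$ and $b_i=5$. Exactly $k$ intervals are of the second kind, so $n=4m+k$.
\end{proof}

For $k=1$ we treat the exceptional value of $n$ by a direct computation.

\begin{lemma}\label{lem:exception}
If $k=1$ and $n=4m+1$, then $A(q)=q^m+q^{m-2}(q^{m-1}-1)(1+q+q^2)$. In particular the term of lowest degree of $A(q)$ is $-q^{m-2}$.
\end{lemma}

\begin{proof}
Here $\mathbf b=(5,4^{m-1})$ and $\nu=((m+1)^3,m-1)$. By Theorem~\ref{thm:theta},
\[
(q-1)\Theta_{e_1}W_{\mathbf b}=\B_1W_{\mathbf b}-e_1W_{\mathbf b}.
\]
By \eqref{eq:skewW}, $h_{m+1}^\perp(e_1W_{\mathbf b})=h_m^\perp W_{\mathbf b}$, and this is killed by a second $h_{m+1}^\perp$. Let $\mu=(2,1^{m-1})$. Using \eqref{eq:skewW} and \eqref{eq:tauB}, we get
\[
(q-1)A(q)=h_{m-1}^\perp\B_{-2}W_\mu=\B_{-2}h_{m-1}^\perp W_\mu+\B_{-3}h_{m-2}^\perp W_\mu .
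\]
From \eqref{eq:tauB} and $\B_0\B_1=q\B_1\B_0$ we have $h_j^\perp W_{1^a}=\qbinom aj W_{1^{a-j}}$. One more application of \eqref{eq:tauB} gives
\[
h_{m-1}^\perp W_\mu=W_2+[m-1]_qW_{11},\qquad h_{m-2}^\perp W_\mu=[m-1]_qW_{21}+\qbinom{m-1}2W_{111}.
\]
By \eqref{eq:principal},
\begin{align*}
\B_{-2}W_2&=q(q-1),&\B_{-2}W_{11}&=(q-1)(q^2-1),\\
\B_{-3}W_{21}&=q(q-1)(q^2-1),&\B_{-3}W_{111}&=(q-1)(q^2-1)(q^3-1).
\end{align*}
Hence
\[
A(q)=q+(q^{m-1}-1)(1+q)^2+(q^{m-1}-1)(q^{m-2}-1)(1+q+q^2),
\]
which simplifies to the stated polynomial.
\end{proof}

\begin{example}
Let $(m,n,k)=(2,8,1)$, so that $\rho=\nu=(3,3,3)$. The eight paths of area $0$ give
\[
\Theta_{e_1}e_{2,8}|_{t=0}=W_{234}+W_{324}+W_{414}+W_{54}+W_{423}+W_{432}+W_{441}+W_{45}.
\]
No index is balanced. We reach $(3,3,3)$ from $(2,3,4)$ by $R_{13}$ or by $R_{12}R_{23}$, from $(3,2,4)$ by $R_{23}$, and in no other way. So
\[
A(q)=2(q-1)+(q-1)^2=q^2-1 .
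\]
Computing as in Lemma~\ref{lem:exception} gives the same value, namely $A(q)=\B_{-2}W_{11}/(q-1)$.
\end{example}

\section{Positive expansions}\label{sec:pos}

For $a\in\{1,2\}$, let $\K_a$ be the set of power series in $z$ whose coefficients are $\mathbb N[q]$-linear combinations of operators $\B_\kappa$, where $\kappa$ is a partition with all parts at least $a$. Clearly $\K_2\subseteq\K_1$. Since $\B_2\B_3=q\B_3\B_2$, we have
\begin{equation}\label{eq:cones}
\K_2\B_3\subseteq\K_2,\qquad \K_2\B_2\subseteq\K_2,\qquad \K_1\B_1\subseteq\K_1 .
\end{equation}

\begin{proposition}\label{prop:positive}
Let $\lambda$ be a partition with $\lambda_2\leq3$. For every $k$, the function $\Theta_{e_k}W_\lambda$ is an $\mathbb N[q]$-linear combination of the $W_\rho$ indexed by partitions. In particular it is Schur positive.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:phi} we have $\phi_z(\K_1)\subseteq\K_1$. So by \eqref{eq:thetaW} and \eqref{eq:kostka} it is enough to prove that $\psi_z(\B_\lambda)\in\K_1$. As $\psi_z$ fixes $\B_1$, by \eqref{eq:cones} we may remove the parts equal to $1$. Thus we may assume that $\lambda=(b,3^a,2^d)$ with $b\geq2$.

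Since $L_1=\B_1+sL_2$, Lemma~\ref{lem:psi} can be rewritten as
\[
\psi_z(L_1)=\B_1+\Big(\sum_{j\geq1}z^{j-1}s^jL_2^j\Big)(1+z\B_1).
\]
Let $Y_b$ be the coefficient of $s^{b-1}$ in the sum. Then $\psi_z(\B_b)=Y_b(1+z\B_1)$. Moreover $Y_b\in\K_2$ by Lemma~\ref{lem:phi}, because $L_2^j=\phi_s(\B_2^j)$. The first cases are $Y_2=\B_2$ and $Y_3=\B_3+z\B_2^2$.

Put $P_i=\B_3+q^iz\B_2^2$ and $N_i=1+q^iz\B_1$, so that $\psi_z(\B_3)=P_0N_0$ and $\psi_z(\B_2)=\B_2N_0$. The relations \eqref{eq:jing} give $N_i\B_2=\B_2N_{i+1}$. Writing $y=q^iz$, they also give
\[
N_iP_i=\B_3+y\B_2^2+qy\B_3\B_1+(q-1)y\B_2^2+q^2y^2\B_2^2\B_1=P_{i+1}N_{i+1}.
\]
The $N_i$ commute with each other. Therefore
\[
N_j\cdots N_0\,\psi_z(\B_3)=P_{j+1}\,N_{j+1}\cdots N_0,\qquad
N_j\cdots N_0\,\psi_z(\B_2)=\B_2\,N_{j+1}\cdots N_0 .
\]
By induction,
\[
\psi_z(\B_b\B_3^a\B_2^d)=Y_b\,P_1\cdots P_a\,\B_2^d\,N_{a+d}\cdots N_0 ,
\]
and this lies in $\K_1$ by \eqref{eq:cones}.
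\end{proof}

\section{Main results}\label{sec:main}

We can now prove the theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
In all three cases $n\geq3m+2k$, so Section~\ref{sec:neg} applies. In cases (b) and (c), Lemma~\ref{lem:balanced} shows that no path has balanced runs. By Lemma~\ref{lem:nonzero}, $A(q)$ is then a nonzero polynomial with $A(1)=0$. So, as a polynomial in $q$, it has a negative coefficient. Case (a) follows from case (b) if $n\neq4m+1$, and from Lemma~\ref{lem:exception} if $n=4m+1$.

If \eqref{eq:problem} held, then $A(q)$ would be the sum of $q^{\qstat(\pi)}$ over the labelled paths of area $0$ with $x^\pi=x^\nu$. Such a sum has no negative coefficient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Assume (i), and let $\lambda$ be the decreasing rearrangement of $\mathbf b$. The entries of $\mathbf b$ differ by at most $1$. So by \eqref{eq:emn} and \eqref{eq:jing}, $e_{m,n}|_{t=0}$ is a nonnegative power of $q$ times $W_\lambda$. As $\lambda_2\leq3$, Proposition~\ref{prop:positive} gives (ii).

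Assume (ii). The coefficient of each monomial in $\Theta_{e_k}e_{m,n}|_{t=0}$ is then a sum of powers of $q$. By \eqref{eq:q1}, the number of these powers equals the number of labelled paths of area $0$ with that monomial. Any matching of the paths with the powers defines a statistic, so (iii) holds.

Clearly (iii) implies (iv), and (iv) implies (i) by Theorem~\ref{thm:negative}(a).
\end{proof}

\begin{remark}
The problem in \cite{IPPV} has a companion for paths that may cross the broken diagonal. For coprime $m$ and $n$, it asks for a statistic that gives $[m+k]_q\,\Theta_{e_k}e_{m,n}$. This too is impossible in the cases of Theorem~\ref{thm:negative}, for example for $(m,n,k)=(2,9,1)$. Indeed $[m+k]_qA(q)$ is nonzero, and either it vanishes at $q=1$ or its lowest coefficient is $-1$.
\end{remark}

The positivity of $\Delta_{e_k}e_n$ given by the Delta theorem does not extend to rectangles either.

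\begin{corollary}
For $(m,n,k)$ as in Theorem~\ref{thm:negative}, the monomial expansion of $\Delta_{e_k}e_{m,n-m}|_{t=0}$ has a negative coefficient. For example, the coefficient of $x_1^3x_2^3$ in $\Delta_{e_1}e_{2,6}|_{t=0}$ is $q^2-1$.
\end{corollary}

\begin{proof}
Apply \eqref{eq:DR} with $j=m+k$ to $W_{\mathbf b}$. By \eqref{eq:skewW} only the term $r=m$ survives, so
\[
h_{m+k}^\perp\Theta_{e_k}W_{\mathbf b}=\Delta_{e_k}W_{(b_1-1,\dots,b_m-1)}=\Delta_{e_k}e_{m,n-m}|_{t=0}.
\]
Since $\nu_1=m+k$, the polynomial $A(q)$ is the coefficient of a monomial in this function.
\end{proof}

Our formulae also apply to $\Theta_{e_k}\Theta_{e_l}\nabla e_n|_{t=0}$, which Iraci, Nadeau and Vanden Wyngaerd \cite{INV} identified with the enumerator of segmented Smirnov words. Together with \eqref{eq:kostka}, the next result gives a Schur expansion of this function with no cancellation. For $u=0$ it reduces to the Hall--Littlewood expansion of the Delta conjecture at $t=0$ \cite{GHRY,HRS}.

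\begin{corollary}
For $n\geq1$,
\[
\Theta(u)\Theta(v)\nabla e_n|_{t=0}=\sum_{j\geq0}(uv)^j\qbinom{n+j-1}j\sum_{\kappa\subseteq\mu\subseteq\rho}u^{|\rho|-|\mu|}v^{|\mu|-|\kappa|}\,g_{\rho/\mu}\,g_{\mu/\kappa}\,W_\rho ,
\]
where $\kappa=(2^j,1^n)$, and $\mu$ and $\rho$ run over partitions of length $n+j$.
\end{corollary}

\begin{proof}
Take $s=v$ in \eqref{eq:L}. By \eqref{eq:emn} and \eqref{eq:thetaW}, $\Theta(v)\nabla e_n|_{t=0}=L_1^n1$. By Lemma~\ref{lem:psi} and $L_1L_2=qL_2L_1$,
\[
\psi_u(L_1^n)=\prod_{i=0}^{n-1}(1-q^iuvL_2)^{-1}\,L_1^n=\sum_{j\geq0}(uv)^j\qbinom{n+j-1}j\,\phi_v(\B_2^j\B_1^n).
\]
Apply $\phi_u$ and use Lemma~\ref{lem:phi} twice.
\end{proof}

\section{Open problems}

Theorem~\ref{thm:threshold} concerns only $t=0$. We do not know whether $\Theta_{e_k}e_{m,n}$ is monomial positive for general $t$ when $n\leq3m+1$. Even at $t=0$, the statistic of Theorem~\ref{thm:threshold} comes from a Schur positive formula, and we have no rule that reads it off a labelled path. For a fixed $k\geq2$, our results also leave some pairs $(m,n)$ undecided at $t=0$, such as those with $m\geq2$ dividing $k$ and $n\geq3m+2$.

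\medskip

By Theorem~\ref{thm:pathformula} and \eqref{eq:raising}, for all $m$, $n$ and $k$ the coefficients of $\Theta_{e_k}e_{m,n}|_{t=0}$ in the elementary basis are polynomials in $q-1$ with nonnegative coefficients. This suggests a replacement for the rectangular Delta problem. Is $\Theta_{e_k}e_{m,n}$ a linear combination of the $e_\lambda$ with coefficients in $\mathbb N[q-1,t]$?

\end{document}
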